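\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\FF{\mathcal{F}}
\def\II{\mathcal{I}}
\def\JJ{\mathcal{J}}
\def\NN{\mathcal{N}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem*{thmm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\bf An O'Grady-type symplectic V-manifold of dimension 20 from the blowup of a relative Prym variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
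\maketitle

\begin{abstract}
The moduli space of sheaves on a K3 surface with Mukai vector $3v_0$, $v_0^2=2$, has no symplectic resolution. For a general K3 double plane, we show that its whole singular locus is resolved symplectically after dividing by an involution. The result is an irreducible symplectic V-manifold of dimension 20 with $b_2=24$, which is smooth outside $2^{21}-2^{10}$ points of type $\C^{20}/\pm1$. We also determine the Del Pezzo surfaces for which the same construction gives a V-manifold.
\end{abstract}

\section*{Introduction}

All varieties are complex. A projective symplectic variety is \emph{primitive} if $h^1(\OO)=0$ and $h^2(\OO)=1$. It is an \emph{irreducible symplectic V-manifold} if, in addition, it has only finite quotient singularities and its smooth locus is simply connected.

Irreducible symplectic manifolds are scarce, and there are two classical ways to look for more. The first is to resolve singular moduli spaces of sheaves on a K3 surface. O'Grady \cite{OG} did this for the Mukai vector $2v_0$ with $v_0^2=2$, and found a tenfold with $b_2=24$. Kaledin, Lehn and Sorger \cite{KLS} then proved that, for a generic polarization, no other vector $mv_0$ with $m\ge2$ and $v_0^2\geq2$ gives a moduli space with a symplectic resolution.

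The second way is to compactify families of Prym varieties. Markushevich and Tikhomirov \cite{MT} and Matteini \cite{Mat} start from the K3 double cover of a Del Pezzo surface of degree 2, respectively 3. Their relative Prym variety $\PP$ is a component of the fixed locus of a symplectic involution $\eta$ on a relative compactified Jacobian $\JJ$. It is a V-manifold of dimension 4, respectively 6, without symplectic resolution.

Many singular irreducible symplectic V-manifolds with terminal singularities are now known in these two dimensions \cite{Fu,Me,BGMM}. In high dimension, the standard terminal examples have non-quotient singularities along loci of large dimension. Second Betti numbers above 23 are also rare. Liu, Liu and Xu \cite{LLX} found a singular variety of dimension 42 with $b_2\geq24$.

This paper shows that the two methods meet at the Del Pezzo surface $\P^2$. There $\JJ$ is the moduli space for $3v_0$, the case following O'Grady's. The variety $\PP$ has codimension 2 and contains $\Sing\JJ$. Extracting a single divisor over $\PP$ in $\JJ/\eta$ removes all the singularities inherited from $\JJ$.

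\begin{thmm}
Let $S$ be a very general K3 double cover of a Del Pezzo surface $Y$ of degree $d$. Let $X$ be the symbolic blowup of $\JJ/\eta$ along $\PP$, a primitive symplectic variety of dimension $2d+2$.
\begin{itemize}
\item[$i)$] If $Y=\P^2$, then $X$ is an irreducible symplectic V-manifold of dimension 20 with $b_2(X)=24$. Its singular locus consists of $2^{21}-2^{10}$ points of analytic type $\C^{20}/\pm1$.
\item[$ii)$] If $Y=\P^2$, then $X$ has a Lagrangian fibration by Jacobians over $\P(1^{10},2)$. Normalize the Beauville--Bogomolov form by $\int_Xx^{20}=\frac{19!!}{2}q(x)^{10}$. Then every line bundle $L$ satisfies
$$\chi(L)=1-2^{-11}+\sum_{j=0}^{10}2^{-j-1}\binom{q(L)/2+11-j}{10-j}.$$
\item[$iii)$] The quotient by simultaneous transposition of the 16-dimensional cone
$$\NN=\{(A_1,B_1,A_2,B_2)\in\mathfrak{sl}_3^{\,4}:[A_1,B_1]+[A_2,B_2]=0\}/\!/PGL_3$$
has a projective symplectic resolution.
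\item[$iv)$] $X$ is a V-manifold if and only if $d\in\{1,2,3,9\}$, and then its singularities are isolated. For $d=4$ the singularities are still isolated, but they include the closure of the minimal nilpotent orbit of $\mathfrak{so}_8$.
\end{itemize}
\end{thmm}

\begin{proof}
\begin{itemize}
\item[$i)$] Theorems \ref{main}, \ref{irr} and \ref{RR}.
\item[$ii)$] Theorem \ref{Xsympl}, Lemma \ref{BB} and Theorem \ref{RR}.
\item[$iii)$] Corollary \ref{cone}.
\item[$iv)$] Theorems \ref{main} and \ref{other}.\qedhere
\end{itemize}
\end{proof}

The construction does not give a new smooth manifold, because $\C^{20}/\pm1$ has no symplectic resolution.

The closest earlier work is Carini's \cite{Ca}, which constructs irreducible symplectic varieties from K3--Del Pezzo double covers. As far as we know, these are terminalizations of the same quotients $\JJ/\eta$. We therefore claim no priority for the construction, its irreducibility or the value of $b_2$, although we prove what we need. Our contribution is the determination of the singularities, and its consequences.

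The proof never writes down the resolution over the deep strata of $\JJ$. If $X$ were singular there, a component of its singular locus would be covered by a power of a fourfold with $b_2=23$. This is incompatible with $b_2(X)=24$. Soldatenkov and Verbitsky \cite{SV} used a similar comparison of Betti numbers to restrict the trianalytic subvarieties of O'Grady's tenfold. The two explicit local models that we need come from Brylinski--Kostant \cite{BK} and Moore--Tachikawa \cite{MoT}.

Section 1 describes the strictly semistable sheaves of $\JJ$. Section 2 determines the fixed locus of $\eta$ and defines $X$. Section 3 treats the singularities of $X$. Sections 4 and 5 compute the invariants of the twentyfold, including the number of its singular points.

\section{K3 double cover of a Del Pezzo surface}

This section recalls the properties of $\JJ$ and lists the polystable sheaves that we shall meet.

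Let $\pi:S\to Y$ be the double cover branched along a smooth curve $B\in|-2K_Y|$, with involution $\tau$ and ramification curve $R$. We take $(Y,B)$ very general, so that $\Pic S=\pi^*\Pic Y$. Put $C=\pi^*(-K_Y)$. The fixed locus of $\tau$ on $|C|=\P^{d+1}$ consists of the hyperplane $\pi^*|-K_Y|$ and the point $R$.

Let $\JJ$ be the moduli space of $C$-semistable sheaves with Mukai vector $v=(0,C,-d)$, and let $\JJ^s$ be its smooth open subset of stable sheaves. Then $\JJ$ is a primitive symplectic variety of dimension $2d+2$, a birational image of the moduli space for a generic polarization \cite{AS,BS,PR1}. The support map $\supp:\JJ\to|C|$ is a Lagrangian fibration. We write $h=\supp^*\OO(1)$.

For $Y=\P^2$, put $H=\pi^*\OO(1)$. Then $v=3v_0$, where $v_0=(0,H,-3)$ has square 2.

\begin{thm}[\cite{KLS,PR1,PR2}]\label{known}
Let $Y=\P^2$. Then $\JJ$ is locally factorial, $\JJ^s$ is simply connected, and $H^*(\OO_\JJ)$ is an 11-dimensional algebra generated by $H^2(\OO_\JJ)$. There is a Hodge isometry $H^2(\JJ,\Z)\cong v^\perp$, and $\int_\JJ x^{20}=19!!\,q(x)^{10}$. The moduli space for the vector $(0,3H,0)$ is a locally trivial deformation of $\JJ$, and has the same properties.
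\end{thm}

Call a class $D\in\Pic Y$ \emph{rational} if the general member of $|D|$ is a smooth rational curve. Let $M(D)$ be the moduli space for the vector $(0,\pi^*D,K_Y\cdot D)$. Its sheaves have the same slope as those of $\JJ$.

\begin{df}
A \emph{$k$-cycle}, $k\geq2$, is a point $\bigoplus_{e\in\Z/k}\FF_e$ of $\JJ$ with the following properties. The $\FF_e\in M(D_e)$ are stable and pairwise non-isomorphic, and the classes $D_e$ are rational. If $k=2$, then $D_1\cdot D_2=2$. If $k\geq3$, then $D_e\cdot D_{e+1}=1$, and the remaining products with distinct indices vanish.
\end{df}

By Riemann--Roch, $\dim\Ext^1(\FF_e,\FF_{e'})=2D_e\cdot D_{e'}$ for $e\neq e'$.

\begin{lm}\label{strata}
\begin{itemize}
\item[$i)$] If $d\le4$, every point of $\JJ\setminus\JJ^s$ is a $k$-cycle with $k\le d$.
\item[$ii)$] If $4\le d\le8$, there are $4$-cycles. For $d=4$ there are finitely many.
\item[$iii)$] If $Y=\P^2$, put $M=M(\OO(1))$, a smooth fourfold of $K3^{[2]}$ type. Then $\JJ\setminus\JJ^s$ is the union of the 14-dimensional locus of $2$-cycles and of the strata
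$$\Sigma_3=\{\FF_1\oplus\FF_2\oplus\FF_3\},\qquad\Sigma_2=\{\FF_1^{\oplus2}\oplus\FF_2\},\qquad\Sigma_1=\{\FF_1^{\oplus3}\},$$
where the $\FF_i\in M$ are distinct. The points of $\Sigma_3$ are $3$-cycles.
\end{itemize}
\end{lm}

\begin{proof}
$i)$ A proper summand has first Chern class $\pi^*D$ with $-K_Y\cdot D<d$. Hence $H^0(K_Y+D)=0$, so that $|\pi^*D|=\pi^*|D|$ and $H^1(\OO_D)=0$. For $d\le4$ all anticanonical curves are reduced. The supports of the stable summands are therefore the preimages of connected reduced curves $D_e$ of arithmetic genus 0, with no common components. Each $D_e$ is a $(-1)$-curve or is nef, so its class is rational. By adjunction $D_e\cdot(-K_Y-D_e)=2$. Since $\sum D_e$ is connected, the $D_e$ form a cycle.

$ii)$ On $\mathbb F_1$, take two disjoint sections and two fibers. Otherwise $Y$ is the blowup of $\P^1\times\P^1$ at $8-d\le4$ points. Choose two fibers of each ruling so that every point lies on exactly one of the four, and take their strict transforms. Line bundles of the right degrees on the four preimages give a $4$-cycle. For $d=4$, all the $D_e$ in a $4$-cycle are lines, so each $M(D_e)$ is a point.

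$iii)$ Since $\Pic S=\Z H$, every proper stable summand has Mukai vector $v_0$ or $2v_0$.
\end{proof}

\section{Construction of $X$}

This section shows that the stable fixed points of $\eta$ outside $\PP$ are isolated, and then defines $X$.

The contravariant functor
$$\eta(\FF)=\mathcal{E}xt^1_S(\tau^*\FF,\OO_S(-C))$$
induces a regular involution of $\JJ$. It preserves the Mukai symplectic form, because duality and $\tau^*$ each change its sign; see \cite[Section 2]{Mat} and \cite{ASF}. On the Jacobian of a smooth invariant curve it acts as $-\tau^*$.

A general curve of $\pi^*|-K_Y|$ is a ramified double cover of an elliptic curve. The fixed locus in its Jacobian is the connected Prym variety, of dimension $d$ and polarization type $(1,\dots,1,2)$ \cite{Mum}. The \emph{relative Prym variety} $\PP$ is the closure of the union of these Prym varieties. It has dimension $2d$.

Fix a biduality isomorphism $\eta^2\cong\mathrm{id}$. If $\FF$ is stable and $\phi:\FF\to\eta(\FF)$ is an isomorphism, then $\eta(\phi)=\pm\phi$. We call this the \emph{sign} of $\FF$. It does not depend on $\phi$, and it is locally constant in families.

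\begin{thm}\label{fix}
$\Fix(\eta)\cap\JJ^s$ is the disjoint union of $\PP\cap\JJ^s$ and finitely many points.
\end{thm}

\begin{proof}
Let $\FF\in\JJ^s$ be fixed. Then $\phi$ gives an isomorphism
$$R\mathcal{H}om(\FF,\FF)\cong\FF\otimes^L\tau^*\FF\otimes\OO_S(C)[-1].$$
Exchanging the first two factors lifts $\tau$ to this complex. The induced involution of $\Ext^*(\FF,\FF)$ is the action of $\eta$ multiplied by the sign of $\FF$, up to signs independent of $\FF$.

Apply the holomorphic Lefschetz formula to this lift. On the fixed curve $R$, the difference of the two eigenspaces of the exchange is $\operatorname{Sym}^2-\Lambda^2$ of the derived restriction of $\FF$. This is the second Adams operation, so the Lefschetz number depends only on $v$. On $\Ext^0$ and $\Ext^2$, identified with $\C$ by the identity and the trace, $\eta$ acts by scalars independent of $\FF$. Hence the trace of $\eta$ on $T_\FF\JJ=\Ext^1(\FF,\FF)$ depends only on the sign of $\FF$.

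So the components of $\Fix(\eta)\cap\JJ^s$ have at most two different dimensions. The dimension $2d$ occurs for $\PP$. The dimension 0 also occurs: $R$ is an isolated fixed point of $|C|$, and $\eta=-1$ on its Jacobian.

Finally, a component of dimension $2d$ is symplectic and meets the fibers of $\supp$ in isotropic subvarieties. It therefore dominates $\pi^*|-K_Y|=\P^d$, and so its closure is $\PP$.
\end{proof}

\begin{lm}\label{triv}
If $D$ is rational, then $\eta$ fixes every stable sheaf of $M(D)$. All these sheaves, for all $D$, have the same sign.
\end{lm}

\begin{proof}
The stable locus is open in the moduli space for a nearby generic polarization, so it is irreducible \cite{KLS}. Since $H^0(K_Y+D)=0$, its general point is a line bundle $L$ on a smooth double cover $\Gamma$ of a curve isomorphic to $\P^1$. (If $D$ is a $(-1)$-curve, it is transversal to $B$ because $\Pic S=\pi^*\Pic Y$.)

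We have $\eta(L)=\tau^*L^{-1}\otimes\omega_\Gamma(-C)$. The bundles $L\otimes\tau^*L$ and $\omega_\Gamma(-C)$ have the same degree and come from $\P^1$. Hence they are isomorphic, and $\eta(L)\cong L$.

At a point $x\in\Gamma\cap R$, the exchange acts trivially on $L_x\otimes L_x$. The sign of $L$ is thus determined by the action of $\tau$ on the fiber of $\omega_\Gamma(-C)$ at $x$. This action is $-1$ on $\omega_\Gamma$, and it is constant along $R$ on $\OO_S(-C)$.
\end{proof}

The quotient $X_0=\JJ/\eta$ is a primitive symplectic variety, so it has canonical singularities. We identify subsets of $\Fix(\eta)$ with their images in $X_0$. Along $\PP\cap\JJ^s$, the variety $X_0$ has transversal $A_1$-singularities. Blowing them up gives a divisor $E$ of discrepancy 0.

By \cite[Corollary 1.4.3]{BCHM} and passage to the relative ample model, there is a projective birational morphism $f:X\to X_0$ with $X$ normal, such that $E$ is the only exceptional divisor and $-E$ is $\Q$-Cartier and $f$-ample.

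\begin{df}\label{defX}
We call $X$ the \emph{symbolic blowup} of $X_0$ along $\PP$. Explicitly,
$$X=\operatorname{Proj}\bigoplus_{k\ge0}\II_k,$$
where $\II_k=f_*\OO_X(-kE)$ consists of the invariant functions on $\JJ$ that vanish to order at least $2k$ at the general points of $\PP$.
\end{df}

This formula shows that $\eta$-equivariant isomorphisms of germs which preserve $\PP$ lift to the symbolic blowups. We use the same name for the analogous modification of the local models below.

\begin{thm}\label{Xsympl}
$X$ is a primitive symplectic variety. The support map induces a Lagrangian fibration $X\to|C|/\tau=\P(1^{d+1},2)$, whose general fiber is the Jacobian of a curve of genus $d+1$. Over $\JJ^s/\eta$, the variety $X$ is smooth except for finitely many points of type $\C^{2d+2}/\pm1$.
\end{thm}

\begin{proof}
The morphism $f$ is crepant, so the symplectic form of $X_0$ pulls back to a symplectic form on $X$. The cohomology of the structure sheaf is unchanged, since the singularities are rational. The involution exchanges two general fibers of $\supp$, which gives the second assertion. The last follows from Theorem \ref{fix}.
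\end{proof}

\section{Singularities of $X$}

This section studies $X$ over the strictly semistable locus. We begin with an equivariant form of the Kuranishi model.

Let $\FF=\bigoplus\FF_i^{\oplus m_i}\in\JJ$, with $\FF_i\in M(D_i)$ stable and $D_i$ rational. Put $V=\Ext^1(\FF,\FF)$ and $G=\Aut(\FF)$, and let $\mu:V\to\Ext^2(\FF,\FF)$ be the Yoneda square, which is the moment map.

Choose isomorphisms $\FF_i\cong\eta(\FF_i)$. By Lemma \ref{triv} they all have the same sign, so $\eta$ induces a symplectic \emph{involution} $\theta$ of $V$. It exchanges $\Ext^1(\FF_i,\FF_j)$ with $\Ext^1(\FF_j,\FF_i)$, and it is the identity on $\Ext^1(\FF_i,\FF_i)$. It transposes the matrices of multiplicities.

\begin{lm}\label{model}
The germ of $(\JJ,\eta)$ at $\FF$ is isomorphic to the germ of $(\mu^{-1}(0)/\!/G,\theta)$ at 0.
\end{lm}

\begin{proof}
By \cite{Ri}, the base $K$ of a formal semiuniversal deformation of $\FF$ can be embedded in the completion of $V$, equivariantly for the reductive group $G\rtimes\langle\theta\rangle$. The completion of $\JJ$ at $\FF$ is $K/\!/G$.

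By formality \cite{AS,BZ,BMM}, some $G$-equivariant formal automorphism of $V$, tangent to the identity, carries $K$ onto $\mu^{-1}(0)$. These automorphisms form a torsor under a prounipotent group, and $\theta$ acts on both by conjugation. The first cohomology of a finite group with values in a complex prounipotent group is trivial. So one of these automorphisms commutes with $\theta$. Artin approximation then gives an analytic isomorphism of the germs with their involutions.
\end{proof}

For a $k$-cycle, the model is $\bigoplus\Ext^1(\FF_e,\FF_e)\times Z_k$, with $Z_k$ as follows. Put $W_e=\Ext^1(\FF_e,\FF_{e+1})$, and use $\theta$ to identify $\Ext^1(\FF_{e+1},\FF_e)$ with $W_e$. Since $\theta$ is a symplectic involution, Serre duality becomes an alternating form $\omega$ on $W_e$. Then
\begin{align*}
Z_2&=\{(u,v)\in\C^4\oplus\C^4:\omega(u,v)=0\}/\!/\C^*,\\
Z_k&=\{(u_e,v_e)_e\in(\C^2\oplus\C^2)^k:\omega(u_1,v_1)=\dots=\omega(u_k,v_k)\}/\!/(\C^*)^{k-1}\quad(k\geq3).
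\end{align*}
The torus acts by $(\lambda_eu_e,\lambda_e^{-1}v_e)$, with $\prod\lambda_e=1$ when $k\ge3$. The involution $\theta$ exchanges $u_e$ and $v_e$. In particular, $(Z_k,\theta)$ does not depend on $Y$.

\begin{lm}\label{two}
$X$ is smooth over every $2$-cycle.
\end{lm}

\begin{proof}
This is the double cover of \cite{BK} relating $\mathfrak{sl}_4$ and $\mathfrak{sp}_4$. The map $(u,v)\mapsto uv\in\operatorname{Sym}^2\C^4$ is finite and birational from $Z_2/\theta$ onto the variety of symmetric tensors with isotropic image. That variety has the symplectic resolution
$$T^*LG(2,4)=\{(\Lambda,s):\Lambda\subset\C^4\text{ Lagrangian},\ s\in\operatorname{Sym}^2\Lambda\},$$
which factors through $Z_2/\theta$. Its exceptional divisor $\det s=0$ is irreducible and relatively anti-ample. It lies over the locus of squares, which is the image of $\Fix(\theta)$. So this resolution is the symbolic blowup.
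\end{proof}

The deeper strata are handled globally. The next lemma is Fujiki's argument, applied to the singular locus.

\begin{lm}\label{fujiki}
Let $Z$ be an irreducible component of positive dimension of the singular locus of a projective primitive symplectic variety $X$. Then $\dim Z=2m$ is even, and there is $c>0$ such that
$$\int_Zx^{2m}=c\,q(x)^m\qquad\text{for all }x\in H^2(X,\C).$$
In particular, every birational morphism from $X$ to a projective variety is generically finite on $Z$.
\end{lm}

\begin{proof}
Put $e=\dim Z$. In the universal locally trivial deformation of $X$, the subvariety $Z$ deforms to subvarieties $Z_t$. Let $\sigma_t$ be the class of the symplectic form. On a resolution of $Z_t$ we have $\sigma_t^j=0$ for $2j>e$. So the polynomial $\int_Zx^e$ vanishes to order at least $\lceil e/2\rceil$ at $\sigma_t$.

By the local Torelli theorem \cite{BL}, the classes $\sigma_t$ fill an open subset of the nondegenerate quadric $q=0$. Hence the polynomial is divisible by $q^{\lceil e/2\rceil}$. It is positive on ample classes, and the formula follows.

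For the last assertion, apply the formula to the pullback of an ample class, which has $q>0$.
\end{proof}

\begin{lm}\label{b24}
If $Y=\P^2$, then $H^2(X,\Q)=H^2(\JJ,\Q)\oplus\Q E$. In particular $b_2(X)=24$.
\end{lm}

\begin{proof}
By Theorem \ref{known}, $H^2(\JJ,\Q)$ is the sum of an irreducible transcendental Hodge structure of rank 21 and a N\'eron--Severi group of rank 2. The symplectic involution $\eta$ is trivial on the first summand. It is trivial on the second, which is spanned by $h$ and an invariant ample class. So $H^2(X_0,\Q)=H^2(\JJ,\Q)$.

The variety $X_0$ is $\Q$-factorial with rational singularities. By \cite[12.1.6]{KM}, the modification $f$ adds exactly the class of $E$.
\end{proof}

\begin{thm}\label{main}
If $Y=\P^2$, then $X$ is smooth over the whole of $\JJ\setminus\JJ^s$. Hence its only singularities are finitely many points of type $\C^{20}/\pm1$.
\end{thm}

\begin{proof}
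Suppose not. By Theorem \ref{Xsympl} and Lemmas \ref{strata} and \ref{two}, some component $Z$ of $\Sing X$ maps into $\Sigma_1\cup\Sigma_2\cup\Sigma_3$. We reach a contradiction in three steps.

\smallskip
\emph{Step 1: $Z$ contains a dense open subset which is a finite \'etale cover of some $\Sigma_r$.}

Near a point of $\Sigma_r$, Lemma \ref{model} presents $\JJ$ as the product of $V^G$ and a cone. The stratum is $V^G\times\{0\}$. The involution respects the product and is trivial on $V^G$. By Definition \ref{defX}, the morphism $f$ is then locally a product along $\Sigma_r$, and so is every component of $\Sing X$.

Thus $Z\cap f^{-1}(\Sigma_r)\to\Sigma_r$ is a locally trivial fibration for each $r$. It follows that $f(Z)=\overline{\Sigma}_r$ for some $r$, and in particular $\dim Z>0$. By Lemma \ref{fujiki}, $f$ is generically finite on $Z$. So the fibration over this $\Sigma_r$ is finite \'etale, and $\dim Z=4r$.

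\smallskip
\emph{Step 2: there is a finite surjective morphism $g:M^r\to Z$.}

The direct sum map $M^r\to\overline{\Sigma}_r$ is finite. The preimage of $\Sigma_r$ is the complement of the diagonals. These have codimension 4, so the complement is simply connected, and it is the universal cover of $\Sigma_r$.

Let $Z^\nu$ be the normalization of $Z$. By Step 1, the Stein factorization of $Z^\nu\to\overline{\Sigma}_r$ gives a birational morphism
$$\beta:Z^\nu\to M^r/\Gamma,$$
where $\Gamma$ is a group of permutations of the factors. This group preserves a symplectic form and acts freely outside codimension 4. Hence $M^r/\Gamma$ is $\Q$-factorial and terminal, with trivial canonical class.

By Kaledin \cite[Theorem 2.3]{Ka}, the normalization of a component of the singular locus of a symplectic variety is again a symplectic variety. So $K_{Z^\nu}\sim0$. On the other hand, terminality makes $K_{Z^\nu}$ linearly equivalent to a combination of all the $\beta$-exceptional divisors with positive coefficients. Therefore $\beta$ has no exceptional divisor. Its target is $\Q$-factorial, so $\beta$ is an isomorphism. This gives $g$.

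\smallskip
\emph{Step 3: comparison of ranks.}

Since $H^1(M)=0$, we can write $g^*x=\sum_i\operatorname{pr}_i^*\ell_i(x)$, with linear maps $\ell_i:H^2(X,\C)\to H^2(M,\C)$. Lemma \ref{fujiki} and the Fujiki relation on $M$ give an identity of polynomials
$$q_X(x)^{2r}=c'\prod_{i=1}^rq_M(\ell_i(x))^2,\qquad c'\ne0.$$
The form $q_X$ has rank 24 by Lemma \ref{b24}, so it is irreducible. Hence $q_M\circ\ell_1$ is a nonzero multiple of $q_X$. But its rank is at most $b_2(M)=23$, a contradiction.
\end{proof}

\begin{cor}\label{cone}
The symbolic blowups of $Z_3/\theta$, and of the quotient of $\NN$ by transposition, are projective symplectic resolutions.
\end{cor}

\begin{proof}
At a point of $\Sigma_3$ the transversal model is $(Z_3,\theta)$. At a point of $\Sigma_1$ we have $V=\C^4\otimes\mathfrak{gl}_3$, and $\theta$ is the transposition of the second factor. So the transversal model there is $\NN$ with its transposition.

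By Theorem \ref{main}, both symbolic blowups are smooth near the central fiber. The contracting $\C^*$-action shows that they are smooth everywhere. They are crepant by construction.
\end{proof}

Let $O$ be the closure of the minimal nilpotent orbit of $\mathfrak{so}_8$. It is a normal cone of dimension 10 with an isolated singularity. Its smooth locus is simply connected, so its vertex is not a quotient singularity.

\begin{thm}\label{other}
If $d\le3$, then $X$ is a V-manifold with isolated singularities. If $4\le d\le8$, then $X$ has a singularity of analytic type $\C^{2d-8}\times O$. If $d=4$, the singular locus of $X$ is finite.
\end{thm}

\begin{proof}
By Lemma \ref{two} and Corollary \ref{cone}, $X$ is smooth over all $2$-cycles and $3$-cycles. With Lemma \ref{strata}, this settles $d\le3$. For $d=4$ it shows that $f(\Sing X)$ is finite, so $\Sing X$ is finite by Lemma \ref{fujiki}. It remains to embed $O$ as an open subset of the symbolic blowup $X'$ of $Z_4/\theta$.

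On $Z_k$, $k\ge3$, put
$$t=\omega(u_e,v_e),\qquad\xi_e=u_ev_e\in\operatorname{Sym}^2\C^2=\mathfrak{sl}_2,\qquad U=\bigotimes u_e,\qquad U'=\bigotimes v_e.$$
These generate the coordinate ring. The fixed locus of $\theta$ is $\{t=0,\ U=U'\}$, which is irreducible of codimension 2. The tensor $T=(U-U')/t$ is $\theta$-invariant.

Every tensor in $(\C^2)^{\otimes3}$ with nonzero hyperdeterminant is a sum of two decomposable tensors, uniquely up to order. Thus, for $k=3$, the map $T$ identifies the locus $t^2\ne0$ of $Z_3/\theta$ with this set of tensors. The $\xi_e$ are the moment maps of the three copies of $SL_2$, up to a constant.

Now $O$ is the variety of bivectors $x\wedge y$, with $x,y\in\C^8$ spanning an isotropic subspace. Writing $\C^8=(\C^2\otimes\C^2)^{\oplus2}$ presents $O$ as the symplectic reduction of two copies of $(\C^2)^{\otimes3}$ by a diagonal $SL_2$, as in \cite{MoT}.

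Where $t\neq0$, the moment map equation matches the two frames $(u_0,v_0)$ in the shared factor. The group $SL_2$ then removes this frame. What remains is a point of $Z_4/\theta$. This identifies the loci $t^2\ne0$ of $O$ and of $Z_4/\theta$. After rescaling one pair $(u_e,v_e)$ by $(\sqrt{-1},-\sqrt{-1})$, the linear coordinates on
$$\mathfrak{so}_8=\mathfrak{sl}_2^{\oplus4}\oplus(\C^2)^{\otimes4}$$
become $\xi_1,\dots,\xi_4$ and $T$, up to constants.

The coordinate ring of $Z_4/\theta$ is generated by the entries of
$$\xi_e,\qquad t^2,\qquad U+U',\qquad t^2T,\qquad t^2\,T\otimes T.$$
Up to constants, $t^2=\det\xi_1$ and $U+U'=\xi_1\cdot T$. So all these functions are regular on $O$, and we obtain a birational morphism $\gamma:O\to Z_4/\theta$. It is homogeneous when $\mathfrak{so}_8^*$ is placed in degree 2. Both volume forms then have weight 10, so their ratio is constant and $\gamma$ is crepant.

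Let $D$ be a component of $\{t^2=0\}\subset O$. It maps into $\Fix(\theta)$, because $U-U'=tT$. No $\xi_e$ vanishes identically on $D$. Otherwise this moment map would have rank at most 1 along $D$, so the corresponding $SL_2$ would fix $D$ pointwise. That is impossible, as its fixed locus in the smooth part of $O$ is symplectic.

By equivariance, $D$ therefore dominates the product of the four nilpotent cones, which has dimension 8. So $D$ dominates $\Fix(\theta)$. Being crepant, it defines the same valuation as $E$.

The strict transform of $\{t^2=0\}$ in $X'$ is $\Q$-linearly equivalent to a positive multiple of $-E$. Its complement $A$ is thus affine. The normal affine varieties $A$ and $O$ have the same function field and the same prime divisors, namely $E$ and those meeting $\{t^2\ne0\}$. Hence $A=O$.
\end{proof}

\begin{remark}
For $d=2$ and $d=3$, the center of the blowup is the fourfold of \cite{MT} and the sixfold of \cite{Mat}, respectively. A plane cubic has at most three components, which explains why $O$ disappears again for $d=9$.
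\end{remark}

\section{Simple connectedness and irreducibility of $X$}

From now on $Y=\P^2$. This section computes the fundamental group of the smooth locus and the Beauville--Bogomolov form.

\begin{thm}\label{irr}
The smooth locus of $X$ is simply connected. Hence $X$ is an irreducible symplectic V-manifold with $b_2(X)=24$.
\end{thm}

\begin{proof}
By Theorems \ref{known} and \ref{fix}, the open set $\JJ^\circ=\JJ^s\setminus\Fix(\eta)$ is simply connected. So $\pi_1(\JJ^\circ/\eta)=\Z/2$. The double cover ramifies along $E$, so a small loop around $E$ generates this group.

The set $\JJ^\circ/\eta$ is Zariski open in the smooth locus of $X$, so its fundamental group surjects onto that of the smooth locus. There the loop bounds a disc. We conclude by Theorem \ref{main} and Lemma \ref{b24}.
\end{proof}

We normalize $q$ so that it extends the form of $H^2(\JJ,\Q)=v^\perp\otimes\Q$.

\begin{lm}\label{BB}
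We have $\int_Xx^{20}=\frac{19!!}{2}q(x)^{10}$. The class $E$ is orthogonal to $H^2(\JJ,\Q)$, and $q(E)=-8$.
\end{lm}

\begin{proof}
The Fujiki constant is half that of $\JJ$. For $x\in H^2(X_0,\Q)$ we have $E\cdot x^{19}=0$, which gives the orthogonality.

Choose an algebraic class $\vartheta\in H^2(\JJ,\Q)$ with $q(\vartheta,h)=1$. It is a rational determinant class, so it restricts to a multiple of the principal polarization on the smooth fibers. The multiple is 1, because $\int_\JJ\vartheta^{10}h^{10}=10!$.

The Prym varieties have type $(1,\dots,1,2)$, so $\int_\PP\vartheta^9h^9=2\cdot9!$. The general fiber of $E\to\PP$ has intersection number $-2$ with $E$. The polarized Fujiki relation now gives
$$\tfrac12\cdot9!\cdot q(E)=\int_XE^2\vartheta^9h^9=-4\cdot9!.\qedhere$$
\end{proof}

\section{Euler characteristic of line bundles on $X$}

This section compares the Riemann--Roch formulas of $\JJ$ and $X$. The comparison also determines the number $s$ of singular points of $X$.

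\begin{lm}\label{RRJ}
Every line bundle $L$ on $\JJ$ satisfies $\chi(L)=\binom{q(L)/2+11}{10}$.
\end{lm}

\begin{proof}
On a primitive symplectic variety, $\chi(L)$ is a polynomial in $q(L)$, invariant under locally trivial deformations \cite{BL}. We may therefore compute on the moduli space for $(0,3H,0)$.

There the theta divisor $\Theta=\{\FF:h^0(\FF)\ne0\}$ is Cartier and relatively ample over $|C|$. Its class satisfies $q(\Theta)=-2$ and $q(\Theta,h)=1$. The higher direct images of $\OO(\Theta)$ vanish by the Kawamata--Viehweg theorem. Its direct image is reflexive of rank one, because the Lagrangian fibration is equidimensional. So the direct image is $\OO(a)$, with $a\ge0$ as $\Theta$ is effective.

Thus $\chi(\Theta+mh)=\binom{m+a+10}{10}$. Since $q(\Theta+h)=0$ and $\chi(\OO)=11$, we get $a=0$.
\end{proof}

\begin{thm}\label{RR}
We have $s=2^{21}-2^{10}$, and every line bundle $L$ on $X$ satisfies
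$$\chi(L)=1-2^{-11}+\sum_{j=0}^{10}2^{-j-1}\binom{q(L)/2+11-j}{10-j}.$$
\end{thm}

\begin{proof}
Let $D$ be a Weil divisor on $X$. By Theorem \ref{main}, Kawasaki's formula \cite{Kw} reads
\begin{equation}\label{kaw}
\chi(\OO_X(D))=Q\bigl(q(D)/2\bigr)+2^{-21}\sum_{x\in\Sing X}\pm1,
\end{equation}
where the sign is $+$ exactly when $D$ is Cartier at $x$. The first term is $\int_Xe^D\operatorname{td}(X)$. It is a polynomial $Q$ in $q(D)/2$, by the Fujiki relations for orbifold Chern classes \cite{BeS}.

Let $p:\JJ\to X_0$ be the quotient map, and write $p_*\OO_\JJ=\OO\oplus\mathcal S$. The normalization of $X$ in the function field of $\JJ$ is a double cover, with algebra $\OO_X\oplus\OO_X(-\epsilon)$. It is branched along $E$ and at the $s$ singular points. Hence $2\epsilon\sim E$, and $\epsilon$ is not Cartier at any singular point. By Lemma \ref{BB}, $q(\epsilon)=-2$.

Since $\JJ$ is normal, $f_*\OO_X(-\epsilon)=\mathcal S$. The higher direct images vanish, because $-\epsilon$ is $f$-ample and $K_X\sim0$. So every line bundle $N$ on $X_0$ satisfies
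$$\chi(\JJ,p^*N)=\chi(X,f^*N)+\chi(X,f^*N(-\epsilon)).$$
When we apply (\ref{kaw}) to the right side, the contributions of the singular points cancel. Let $N$ run through the powers of an ample bundle. Lemma \ref{RRJ} then gives the polynomial identity
$$Q(x)+Q(x-1)=\binom{x+11}{10}.$$
The left side is $(2-\nabla)Q$, where $\nabla$ is the backward difference operator. Inverting $2-\nabla$, we find
$$Q(x)=\sum_{j=0}^{10}2^{-j-1}\binom{x+11-j}{10-j},\qquad Q(0)=10+2^{-11}.$$

Finally, $\eta$ acts trivially on $H^*(\OO_\JJ)$, so $\chi(\OO_X)=11$. Formula (\ref{kaw}) with $D=0$ gives $2^{-21}s=1-2^{-11}$.
\end{proof}

\begin{remark}
The number $s$ agrees with the following geometric count, which is not used above. The Jacobian of $R$ contains $2^{20}$ isolated fixed points. Each of the $2^9(2^{10}-1)$ odd theta characteristics of $B$ gives a cubic everywhere tangent to $B$. The preimage of such a cubic is a 9-nodal curve with elliptic normalization. Four direct images of line bundles from the normalization are fixed by $\eta$, two of each sign, so two of them are isolated. The total is
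$$2^{20}+2\cdot2^9(2^{10}-1)=2^{21}-2^{10}.$$
\end{remark}

\end{document}
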